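\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\title{Conference matrices of order $n^2+1$ \\ over sixth roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We construct a symmetric conference matrix of order $n^2+1$ over the sixth roots of unity for every integer $n\geq 2$. No smaller group of roots of unity works for all $n$. Even values of $n$ give a family of odd orders, including $37$, $101$, $145$ and $197$, and so give a partial answer to a question of Egan, \'O Cath\'ain and \v{S}vob. The matrices are sums of Kronecker products taken from affine planes of different characteristics. The construction also works over $k$th roots of unity whenever $k>1$ is not a prime power and all primary factors of $n$ are large. Finally, we prove a multiplication theorem that turns a conference matrix of order $m+1$ into conference matrices of orders $mn^2+1$.
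\end{abstract}

\section{Introduction}

Let $\mu_k$ be the group of complex $k$th roots of unity. A \textit{conference matrix over $\mu_k$} is a square matrix $C$ of order $N$ with zero diagonal and off-diagonal entries in $\mu_k$ such that
\[
CC^*=(N-1)I.
\]
In the notation for complex generalized weighing matrices \cite{E24}, this is a $\mathrm{CGW}(N,N-1;k)$. The case $k=2$ is that of real conference matrices \cite{B68,GS67}.

The inner product of two rows of $C$ is a vanishing sum of $N-2$ roots of unity. By a theorem of Lam and Leung \cite{LL00},
\begin{equation}\label{eq:ll}
N-2 \text{ is a nonnegative integer combination of the prime divisors of } k.
\end{equation}
In particular, an odd order $N\geq3$ is impossible when $k$ is a power of $2$, so real and quaternary constructions give no odd orders. Egan, \'O Cath\'ain and \v{S}vob use conference matrices as base matrices for families of weighing matrices on Hamming schemes. They list examples of orders $5$ and $9$ and pose the following question.

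\begin{problem}\cite[Section 5.1, Problem 2]{EOS26}\label{prob:odd}
For which other odd orders $N$, and for which $k$, is there a conference matrix of order $N$ over $\mu_k$?
\end{problem}

It is convenient to remove one row and one column. Write $J$ for an all-ones matrix. A \textit{core} of order $m$ over $\mu_k$ is an $m\times m$ matrix $W$ with zero diagonal and off-diagonal entries in $\mu_k$ such that
\[
WJ=JW=0,\qquad WW^*=mI-J.
\]
We allow the core $W=(0)$ of order $1$. The following normalization is standard.

\begin{prop}\label{prop:core}
A conference matrix of order $m+1$ over $\mu_k$ exists if and only if a core of order $m$ over $\mu_k$ exists. A symmetric core gives a symmetric conference matrix.
\end{prop}

\begin{proof}
Multiplying rows and columns by elements of $\mu_k$, we can bring a conference matrix to the form
$C=\begin{pmatrix}0&\mathbf 1^{\mathrm T}\\ \mathbf 1&W\end{pmatrix}$.
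The equation $CC^*=mI$ is equivalent to $WJ=0$ and $WW^*+J=mI$. It implies $C^*C=mI$, and hence $JW=0$.
\end{proof}

In this paper we answer Problem \ref{prob:odd} for all odd orders $N$ such that $N-1$ is a square: a conference matrix always exists, and $k=6$ is always enough. We also obtain odd orders for which the square-free part of $N-1$ is any prescribed prime. This falls short of a complete solution, since the odd orders we reach have density zero.

Section \ref{sect:known} reviews earlier constructions. Section \ref{sect:fans} develops a Kronecker construction from affine planes and applies it to the orders $n^2+1$. Section \ref{sect:mult} contains the multiplication theorem, and Section \ref{sect:discuss} explains why the construction needs $k$ to have two prime divisors.

\section{Conference and Hadamard matrices}\label{sect:known}

A \textit{Hadamard matrix over $\mu_k$} is a matrix $H$ of order $m$ with entries in $\mu_k$ and $HH^*=mI$. The character table of an elementary abelian $p$-group is a Hadamard matrix over $\mu_p$.

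The classical cores generalize those of Paley \cite{P33}. If $\theta$ is a multiplicative character of $\mathbb F_q$ of order $k>1$, with $\theta(0)=0$, then $(\theta(x-y))_{x,y}$ is a core of order $q$ over $\mu_k$. The conference matrix has odd order exactly when $q$ is a power of $2$. Cores over $\mu_3$ also arise from symmetric pseudocyclic association schemes with three classes, and the scheme on $28$ points (see \cite{HX06}) gives the order $29$. Et-Taoui \cite{ET18} constructed complex symmetric conference matrices of every prime power order congruent to $1\pmod 4$, with unimodular entries that are not roots of unity in general.

Belevitch \cite{B68,GS67} observed that if $W$ is a core of order $n$, then
\begin{equation}\label{eq:bel}
W\otimes W+I\otimes J-J\otimes I
\end{equation}
is a core of order $n^2$. Turyn \cite{T71} extended this to all powers of $n$. Both constructions start from a core of order $n$, which need not exist. For example, let $n\equiv2\pmod 4$. A conference matrix of order $n+1$ over $\mu_6$ would have $|\det C|^2=n^{n+1}$. This is impossible, because $2$ divides every nonzero norm from $\mathbb Z[e^{2\pi i/3}]$ to an even power. Thus (\ref{eq:bel}) cannot give the orders $37$, $101$ or $197$ over $\mu_6$.

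Product constructions that combine different characteristics are known in the real case. Turyn \cite{T84} found one for Hadamard difference sets. Polhill \cite{P10} found one for Paley type partial difference sets, which gives real cores of orders $u^4$ and $9u^4$ for odd $u$. Our product in Lemma \ref{lem:product} is in the same spirit. Assigning values to the lines of a spread goes back to Dillon \cite{D74}, and substituting blocks from affine planes into a conference matrix goes back to Mathon \cite{M78}. Sixth roots of unity were combined with a formula of type (\ref{eq:bel}) by Craigen and Sz\"oll\H{o}si (see \cite{Sz11}) to construct Hadamard matrices of order $p^2$.

Throughout the paper $\zeta=e^{\pi i/3}$ and $\omega=\zeta^2=\zeta-1$. The identities $1=\zeta+\bar\zeta$, $0=1-1$ and $0=1+\omega+\omega^2$ show that
\begin{equation}\label{eq:sums}
\begin{gathered}
1 \text{ is a sum of } h \text{ elements of } \mu_6 \text{ for every } h\geq1,\\
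0 \text{ is a sum of } h \text{ elements of } \mu_6 \text{ for every } h\geq2.
\end{gathered}
\end{equation}

\section{Kronecker construction from affine planes}\label{sect:fans}

Write $n=q_1\cdots q_r$, where the $q_i$ are powers of distinct primes. We call the $q_i$ the \textit{primary factors} of $n$ and put
\[
V_n=\mathbb F_{q_1}^2\times\cdots\times\mathbb F_{q_r}^2 .
\]
By a \textit{line} we mean a one-dimensional subspace of a plane $\mathbb F_q^2$. There are $q+1$ lines in $\mathbb F_q^2$, and each nonzero point lies on exactly one of them. Let $\mathcal L_n$ be the complex linear span of the functions $1_{L_1}\otimes\cdots\otimes1_{L_r}$ on $V_n$, where $L_i$ is a line in $\mathbb F_{q_i}^2$. The group $V_1$ is trivial and $\mathcal L_1=\mathbb C$. If $n$ and $n'$ are coprime, then $V_{nn'}=V_n\times V_{n'}$ and $\mathcal L_{nn'}=\mathcal L_n\otimes\mathcal L_{n'}$.

For a function $f$ on $V_n$, let $[f]$ be the matrix $(f(x-z))_{x,z\in V_n}$ of order $n^2$. For $f\in\mathcal L_n$, the eigenvalues of this matrix can be read off from its entries.

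\begin{lem}\label{lem:eigen}
There is an orthogonal basis $(v_y)_{y\in V_n}$ of $\mathbb C^{V_n}$, with $v_0=\mathbf 1$, such that for every $f\in\mathcal L_n$ the matrix $[f]$ is symmetric and
\[
[f]\,v_y=n f(y)\,v_y\qquad(y\in V_n).
\]
In particular, if $f(0)=0$ and all other values of $f$ lie in $\mu_k$, then $[f]$ is a symmetric core of order $n^2$ over $\mu_k$.
\end{lem}

\begin{proof}
First let $n=q$ be a prime power. Fix a nontrivial additive character $\psi$ of $\mathbb F_q$ and put $v_y(x)=\psi(x_1y_2-x_2y_1)$. These are the characters of $\mathbb F_q^2$, so they form an orthogonal basis. The character $v_y$ is trivial on a line $L$ if and only if $y\in L$. Therefore
\[
([1_L]v_y)(x)=\sum_{u\in L}v_y(x-u)=q\,1_L(y)\,v_y(x).
\]
The matrix $[1_L]$ is symmetric because $L=-L$. For general $n$ we take tensor products of these bases. The first assertion follows from $[f\otimes g]=[f]\otimes[g]$ and linearity.

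Suppose now that $f(0)=0$ and all other values of $f$ lie in $\mu_k$. Then $[f]$ has the entries required of a core, and $[f]\mathbf 1=0$. The matrix $[f][f]^*$ has eigenvalue $0$ on $v_0$ and eigenvalue $n^2$ on every other $v_y$. Hence it equals $n^2I-J$.
\end{proof}

It remains to find such functions, and we build them one plane at a time. We call a list $s_1,\ldots,s_K\in\mathcal L_n$ a \textit{fan of size $K$} on $V_n$ over $\mu_k$ if
\begin{itemize}
\item $s_1(0)=\cdots=s_K(0)=1$;
\item for every $x\neq0$, exactly one of $s_1(x),\ldots,s_K(x)$ is nonzero, and this value lies in $\mu_k$.
\end{itemize}
The indicator functions of the lines form a fan of size $q+1$ on $V_q$. On $V_1$ there is a fan of every size.

\begin{theorem}\label{thm:plug}
Let $s_1,\ldots,s_K$ be a fan on $V_n$ over $\mu_k$. Let $H_1,\ldots,H_K$ be Hadamard matrices of order $m$ over $\mu_k$ whose sum $W$ is a core over $\mu_k$. Then
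\[
B=[s_1]\otimes H_1+\cdots+[s_K]\otimes H_K
\]
is a core of order $mn^2$ over $\mu_k$. If all $H_i$ are symmetric, then so is $B$.
\end{theorem}

\begin{proof}
View $B$ as an array of $m\times m$ blocks indexed by $V_n\times V_n$. Its diagonal blocks are equal to $W$. For $x\neq z$, the block in position $(x,z)$ is $s_i(x-z)H_i$ for a single $i$. So $B$ has zero diagonal and off-diagonal entries in $\mu_k$. The assertion about symmetry follows from Lemma \ref{lem:eigen}.

By the same lemma, $B$ preserves each of the mutually orthogonal subspaces $v_y\otimes\mathbb C^m$. On the subspace with $y=0$ it acts as $nW$. On a subspace with $y\neq0$ it acts as $n s_i(y)H_i$, where $i$ is the index with $s_i(y)\neq0$. Thus $BB^*$ acts as $n^2(mI_m-J_m)$ in the first case and as $n^2mI_m$ in the second.

The matrix $J_{mn^2}=J_{n^2}\otimes J_m$ acts as $n^2J_m$ in the first case and as $0$ in the second. Therefore $BB^*=mn^2I-J_{mn^2}$. The equations $BJ=JB=0$ follow from $WJ_m=J_mW=0$.
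\end{proof}

For $m=1$, the hypothesis on the $H_i$ just says that they are $K$ elements of $\mu_k$ with sum $0$. The next lemma adds a plane of a new characteristic to a fan without changing its size.

\begin{lem}\label{lem:product}
Let $q$ be a prime power coprime to $n$. Assume that
\begin{enumerate}
\item[(a)] $q+1=h_1+\cdots+h_K$, where for every $l$ both $0$ and $1$ are sums of $h_l$ elements of $\mu_k$;
\item[(b)] $0$ is a sum of $K-1$ elements of $\mu_k$.
\end{enumerate}
If there is a fan of size $K$ on $V_n$ over $\mu_k$, then there is one on $V_{nq}$.
\end{lem}

\begin{proof}
Divide the lines of $\mathbb F_q^2$ into classes $\Lambda_1,\ldots,\Lambda_K$ of sizes $h_1,\ldots,h_K$. Let $U_l$ be the set of nonzero points on the lines of $\Lambda_l$. By (a), we can choose $a_L,b_L\in\mu_k$ so that the functions
\[
\sigma_l=\sum_{L\in\Lambda_l}a_L1_L,\qquad \gamma_l=\sum_{L\in\Lambda_l}b_L1_L
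\]
satisfy $\sigma_l(0)=1$ and $\gamma_l(0)=0$. Both functions take values in $\mu_k$ on $U_l$ and vanish outside $U_l\cup\{0\}$. By (b), we can choose $c_{jl}\in\mu_k$ for $j\neq l$ so that $\sum_{j\neq l}c_{jl}=0$ for every $l$.

Given a fan $s_1,\ldots,s_K$ on $V_n$, define
\[
t_l=s_l\otimes\sigma_l+\Bigl(\sum_{j\neq l}c_{jl}s_j\Bigr)\otimes\gamma_l\ \in\ \mathcal L_{nq}.
\]
We evaluate these functions at a point $(x,y)\in V_n\times\mathbb F_q^2$.

If $y=0$, then $t_l(x,0)=s_l(x)$ for all $l$. So the conditions for a fan hold at all such points, including the origin.

If $y\neq0$, then $y\in U_l$ for exactly one $l$, and $t_{l'}(x,y)=0$ for all $l'\neq l$. It remains to check that $t_l(x,y)\in\mu_k$. For $x=0$ the sum in parentheses vanishes, so $t_l(0,y)=\sigma_l(y)$. For $x\neq0$, let $j$ be the index with $s_j(x)\neq0$. Then
\[
t_l(x,y)=
\begin{cases}
s_l(x)\,\sigma_l(y)&\text{if } j=l,\\
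c_{jl}\,s_j(x)\,\gamma_l(y)&\text{if } j\neq l.
\end{cases}
\]
In all cases the value lies in $\mu_k$.
\end{proof}

\subsection{Sixth roots of unity}

By (\ref{eq:sums}), Lemma \ref{lem:product} applies over $\mu_6$ whenever $K\geq3$ and $q+1\geq2K$. For $K=3$ it covers all primary factors other than $2$, $3$ and $4$. One small factor can be used as the starting point.

\begin{lem}\label{lem:three}
If at most one primary factor of $n$ is less than $5$, then there is a fan of size $3$ on $V_n$ over $\mu_6$.
\end{lem}

\begin{proof}
The case $n=1$ is trivial. Otherwise let $q$ be the smallest primary factor of $n$, and divide the $q+1\geq3$ lines of $\mathbb F_q^2$ into three nonempty classes. By (\ref{eq:sums}), the lines in each class can be given coefficients in $\mu_6$ with sum $1$. The three resulting combinations of indicator functions form a fan on $V_q$. All other primary factors are at least $5$, so they can be added one at a time by Lemma \ref{lem:product}.
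\end{proof}

The lemma misses the case of two small factors, one of them $2$ or $4$ and the other $3$. For this case we use the matrix
\begin{equation}\label{eq:M}
M=\begin{pmatrix}
-1&1&\omega^2\\
1&-\omega&\omega\\
\omega^2&\omega&-\omega^2
\end{pmatrix}.
\end{equation}
Its row sums and its column sums are $\omega^2,1,\omega$, and the sum of all its entries is $0$.

\begin{theorem}\label{thm:main}
For every integer $n\geq2$ there is a symmetric conference matrix of order $n^2+1$ over $\mu_6$.
\end{theorem}

\begin{proof}
Write $n=n_1n_2$, where $n_1$ is a power of $2$, possibly $1$, and $n_2$ is odd. Each of $n_1$ and $n_2$ has at most one primary factor less than $5$. By Lemma \ref{lem:three}, there are fans $r_1,r_2,r_3$ on $V_{n_1}$ and $s_1,s_2,s_3$ on $V_{n_2}$ over $\mu_6$. Put
\[
f=\sum_{j,l=1}^3M_{jl}\,r_j\otimes s_l\ \in\ \mathcal L_n.
\]
For $x\neq0$ let $j$ be the index with $r_j(x)\neq0$, and for $y\neq0$ let $l$ be the index with $s_l(y)\neq0$. Then
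\[
f(x,y)=M_{jl}\,r_j(x)s_l(y),\qquad
f(x,0)=r_j(x)\sum_{b=1}^3M_{jb},\qquad
f(0,y)=s_l(y)\sum_{a=1}^3M_{al}.
\]
All these values lie in $\mu_6$. The value $f(0,0)$ is the sum of the entries of $M$, which is $0$. By Lemma \ref{lem:eigen}, $[f]$ is a symmetric core of order $n^2$, and Proposition \ref{prop:core} completes the proof.
\end{proof}

The smallest case in which $n$ is not a prime power is $n=6$. Let $r_1,r_2,r_3$ be the indicator functions of the three lines of $\mathbb F_2^2$. Let $L_1,\ldots,L_4$ be the lines of $\mathbb F_3^2$, and take
\[
s_1=1_{L_1},\qquad s_2=1_{L_2},\qquad s_3=\zeta1_{L_3}+\bar\zeta1_{L_4}.
\]
Bordering $\sum_{j,l}M_{jl}[r_j]\otimes[s_l]$ with ones gives a symmetric $\mathrm{CGW}(37,36;6)$.

\begin{remark}
The number $6$ is the least $k$ for which Theorem \ref{thm:main} holds. Indeed, condition (\ref{eq:ll}) for $n=2$ forces $3\mid k$, and for $n=3$ it excludes $k=3$.
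\end{remark}

Two known constructions take conference matrices as input: the doubling to complex Hadamard matrices \cite{D04}, and Et-Taoui's passage to equi-isoclinic planes \cite{ET18}. They now apply to every $n$.

\begin{cor}\label{cor:apps}
Let $n\geq2$ and $N=n^2+1$. Then there is a Hadamard matrix of order $2N$ over $\mu_6$. There are also $N$ planes in $\mathbb R^N$ whose orthogonal projections sum to $2I$ and such that, for any two of them, both principal angles are equal to $\arccos(1/n)$.
\end{cor}

\begin{proof}
Let $C$ be the matrix from Theorem \ref{thm:main}. Since $CC^*=C^*C=n^2I$, direct multiplication shows that
\[
\begin{pmatrix}C+I&C^*-I\\ C-I&-C^*-I\end{pmatrix}
\]
is a Hadamard matrix over $\mu_6$.

Let $S$ be the real $2N\times2N$ matrix of the map $w\mapsto C\bar w$ on $\mathbb C^N$. Its diagonal $2\times2$ blocks vanish and its other blocks are reflections. Since $C$ is symmetric, $S$ is symmetric and $S^2=n^2I$. The trace of $S$ is $0$, so $I+S/n$ has eigenvalues $2$ and $0$, each of multiplicity $N$. It is therefore the Gram matrix of $N$ orthonormal pairs in $\mathbb R^N$, and these pairs span the required planes.
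\end{proof}

\subsection{Other roots of unity}

When the primary factors of $n$ are large, any $k$ with two prime divisors can be used.

\begin{theorem}\label{thm:k}
Let $k$ be divisible by two distinct primes $p$ and $p'$, and let $h=(p-1)(p'-1)+1$. If every primary factor of $n$ is at least $h^2-1$, then there is a symmetric conference matrix of order $n^2+1$ over $\mu_k$.
\end{theorem}

\begin{proof}
Every integer $j\geq h-1$ is a nonnegative integer combination of $p$ and $p'$. Adding copies of $\mu_p$ and $\mu_{p'}$, we see that $0$ is a sum of $j$ elements of $\mu_k$ for all $j\geq h-1$. Consequently $1$ is a sum of $j$ elements of $\mu_k$ for all $j\geq h$.

Take $K=h$. If $q+1\geq h^2$, then $q+1$ is a sum of $K$ integers that are all at least $h$, so both hypotheses of Lemma \ref{lem:product} hold. Starting from $V_1$ and adding the primary factors one at a time, we obtain a fan of size $K$ on $V_n$. Now apply Theorem \ref{thm:plug} with $m=1$, taking for the $H_i$ any $K$ elements of $\mu_k$ with sum $0$.
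\end{proof}

\section{Multiplication construction}\label{sect:mult}

To use Theorem \ref{thm:plug} with $m>1$, we need to write a given core as a sum of Hadamard matrices. This is always possible once sixth roots of unity are available.

\begin{lem}\label{lem:sum}
Let $6\mid k$, and assume that there is a Hadamard matrix of order $m$ over $\mu_k$. Then every $m\times m$ matrix with entries in $\mu_k\cup\{0\}$ is a sum of $4m$ Hadamard matrices over $\mu_k$.
\end{lem}

\begin{proof}
Each entry is a sum of two elements of $\mu_k$, since $w=\zeta w+\bar\zeta w$ and $0=1-1$. Hence the matrix is a sum of $2m$ matrices of the form $e_iu^{\mathrm T}$, where $e_i$ is a standard basis vector and $u\in\mu_k^m$.

Fix $i$ and $u$. Multiplying the columns of a Hadamard matrix by elements of $\mu_k$, we obtain a Hadamard matrix $H$ whose $i$th row is $u^{\mathrm T}$. Let $H'$ be obtained from $H$ by multiplying this row by $\zeta$. Then
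\[
H'-H=(\zeta-1)\,e_iu^{\mathrm T}=\omega\, e_iu^{\mathrm T}.
\]
So $e_iu^{\mathrm T}$ is the sum of the two Hadamard matrices $\omega^2H'$ and $-\omega^2H$.
\end{proof}

\begin{theorem}\label{thm:mult}
Let $6\mid k$. Assume that there are a conference matrix of order $m+1$ and a Hadamard matrix of order $m$, both over $\mu_k$. If every primary factor of $n$ is at least $8m-1$, then there is a conference matrix of order $mn^2+1$ over $\mu_k$.
\end{theorem}

\begin{proof}
Take $K=4m$. Every primary factor $q$ of $n$ satisfies $q+1\geq2K$. Starting from $V_1$ and using (\ref{eq:sums}) and Lemma \ref{lem:product}, we obtain a fan of size $K$ on $V_n$. By Proposition \ref{prop:core} and Lemma \ref{lem:sum}, there is a core of order $m$ that is a sum of $K$ Hadamard matrices. Theorem \ref{thm:plug} now gives a core of order $mn^2$.
\end{proof}

The Fourier matrix is a Hadamard matrix of order $m$ over $\mu_m$. So the hypothesis on Hadamard matrices can always be met by enlarging $k$. For the classical cores we obtain the following orders.

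\begin{cor}\label{cor:primes}
Let $m>2$ be a power of a prime $p$. Put $k=\operatorname{lcm}(6,p)$ if $p$ is odd and $k=\operatorname{lcm}(6,m-1)$ if $p=2$. If every primary factor of $n$ is at least $8m-1$, then there is a conference matrix of order $mn^2+1$ over $\mu_k$.

In particular, for every prime $p$ there is a $k$ such that conference matrices over $\mu_k$ exist in infinitely many odd orders $N$ for which $N-1$ has square-free part $p$.
\end{cor}

\begin{proof}
Use the core of the quadratic character of $\mathbb F_m$ if $p$ is odd, and the core of any nontrivial multiplicative character if $p=2$. The character table of the additive group of $\mathbb F_m$ is a Hadamard matrix over $\mu_p$. Thus Theorem \ref{thm:mult} applies. For the last assertion take $m=p$ if $p$ is odd and $m=8$ if $p=2$, and let $n$ run through the powers of $2$ that are at least $8m$.
\end{proof}

\section{Discussion}\label{sect:discuss}

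The product in Lemma \ref{lem:product} depends on writing both $0$ and $1$ as sums of the same number of roots of unity. This cannot be done when $k$ is a prime power. The following proposition shows that no other choice of coefficients avoids the difficulty.

\begin{prop}\label{prop:primepower}
Let $k>1$ be a power of a prime $p$, and let $n$ have at least two primary factors. Then no function $f\in\mathcal L_n$ vanishes at $0$ and takes all its other values in $\mu_k$.
\end{prop}

\begin{proof}
Write $V_n=\mathbb F_q^2\times V_{n'}$ with $n'>1$. Choose nonzero points $x_0,\ldots,x_q$, one on each line of $\mathbb F_q^2$. Every $f\in\mathcal L_n$ satisfies
\[
f(x_0,y)+\cdots+f(x_q,y)=f(0,y)\qquad(y\in V_{n'}),
\]
because this holds for the functions that span $\mathcal L_n$.

Suppose that $f$ has the stated values. There is a ring homomorphism $\mathbb Z[\mu_k]\to\mathbb F_p$ that sends every element of $\mu_k$ to $1$. Applying it with $y=0$ gives $q+1\equiv0\pmod p$. Applying it with $y\neq0$ gives $q+1\equiv1\pmod p$, a contradiction.
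\end{proof}

Together with Theorem \ref{thm:k}, this determines the scope of the method for square orders. Fix $k>1$, and let $n$ have at least two primary factors, all sufficiently large in terms of $k$. Then there is a core $[f]$ over $\mu_k$ with $f\in\mathcal L_n$ if and only if $k$ is not a prime power. In particular, the method gives nothing new for real conference matrices.

Problem \ref{prob:odd} remains open in general. Theorem \ref{thm:mult} does not change the square-free part of $N-1$, so each square-free part needs its own starting matrix. We do not know whether every square-free number occurs in this way. We also do not know whether conference matrices over roots of unity exist in a positive proportion of all odd orders.

\begin{thebibliography}{99}

\bibitem{B68} V.~Belevitch, Conference networks and Hadamard matrices, \textit{Ann. Soc. Sci. Bruxelles S\'er. I} 82 (1968), 13--32.

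\bibitem{D74} J.~F.~Dillon, \textit{Elementary Hadamard difference sets}, Ph.D. thesis, University of Maryland, 1974.

\bibitem{D04} P.~Di\c{t}\u{a}, Some results on the parametrization of complex Hadamard matrices, \textit{J. Phys. A} 37 (2004), 5355--5374.

\bibitem{E24} R.~Egan, A survey of complex generalized weighing matrices and a construction of quantum error-correcting codes, \textit{Discrete Math.} 347 (2024).

\bibitem{EOS26} R.~Egan, P.~\'O~Cath\'ain and A.~\v{S}vob, Complex generalised weighing matrices in centraliser algebras of monomial representations, arXiv:2607.16069, 2026.

\bibitem{ET18} B.~Et-Taoui, Infinite family of equi-isoclinic planes in Euclidean odd dimensional spaces and of complex symmetric conference matrices of odd orders, \textit{Linear Algebra Appl.} 556 (2018), 373--380.

\bibitem{GS67} J.~M.~Goethals and J.~J.~Seidel, Orthogonal matrices with zero diagonal, \textit{Canad. J. Math.} 19 (1967), 1001--1010.

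\bibitem{HX06} H.~D.~L.~Hollmann and Q.~Xiang, Pseudocyclic association schemes arising from the actions of $\mathrm{PGL}(2,2^m)$ and $\mathrm{P\Gamma L}(2,2^m)$, \textit{J. Combin. Theory Ser. A} 113 (2006), 1008--1018.

\bibitem{LL00} T.~Y.~Lam and K.~H.~Leung, On vanishing sums of roots of unity, \textit{J. Algebra} 224 (2000), 91--109.

\bibitem{M78} R.~Mathon, Symmetric conference matrices of order $pq^2+1$, \textit{Canad. J. Math.} 30 (1978), 321--331.

\bibitem{P33} R.~E.~A.~C.~Paley, On orthogonal matrices, \textit{J. Math. Phys.} 12 (1933), 311--320.

\bibitem{P10} J.~Polhill, Paley partial difference sets in groups of order $n^4$ and $9n^4$ for any odd $n>1$, \textit{J. Combin. Theory Ser. A} 117 (2010), 1027--1036.

\bibitem{Sz11} F.~Sz\"oll\H{o}si, \textit{Construction, classification and parametrization of complex Hadamard matrices}, Ph.D. thesis, Central European University, 2011.

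\bibitem{T71} R.~J.~Turyn, On $C$-matrices of arbitrary powers, \textit{Canad. J. Math.} 23 (1971), 531--535.

\bibitem{T84} R.~J.~Turyn, A special class of Williamson matrices and difference sets, \textit{J. Combin. Theory Ser. A} 36 (1984), 111--115.

\end{thebibliography}

\end{document}
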